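\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\title{Almost linear bounds for small and large quasi-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-kernel of a digraph is an independent set that every vertex can reach in at most two steps. Erd\H{o}s and Sz\'ekely conjectured in 1976 that a sink-free digraph on $n$ vertices always has a quasi-kernel avoiding half of the vertices. An equivalent conjecture asks, in every digraph, for a quasi-kernel that half of the vertices can reach in at most one step. The best general results replace $n/2$ by $\Omega(n^{4/5})$ and $\Omega(n^{3/4})$, respectively.

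This paper proves the bound $\Omega(n/(\beta\log^3 n))$ for both problems, where $\beta$ bounds the average degree of the induced bipartite subgraphs. The two conjectures thus hold up to a polylogarithmic factor for all biorientations of even-hole-free graphs, of disk graphs, and of graphs with no induced $K_{t,t}$ and no induced subdivision of a fixed graph. The second conjecture is also proved up to a polylogarithmic factor for vertex-transitive digraphs, and for all digraphs when the vertices are counted with multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

A set $S$ of vertices of a digraph $D$ \emph{absorbs} a vertex $v$ if $v$ belongs to $S$ or has an outneighbor in $S$. We write $N^-[S]$ for the set of absorbed vertices. A \emph{kernel} is an independent set that absorbs all vertices, and the directed triangle shows that there may be none. A \emph{quasi-kernel} is an independent set that each vertex reaches by a directed path with at most two arcs. Chv\'atal and Lov\'asz~\cite{CL} proved that such a set exists in every digraph.

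The central question about quasi-kernels is how small they can be chosen. It goes back to Erd\H{o}s and Sz\'ekely in 1976~\cite{ES}.

\begin{conjecture}[``Small quasi-kernel conjecture'']\label{conj:small}
A sink-free digraph on $n$ vertices has a quasi-kernel with at most $n/2$ vertices.
\end{conjecture}

Spiro~\cite{Spiro} proposed a companion statement. Ai, Gutin, Liu, and Meng~\cite{AGLM} completed the proof that the two are equivalent.

\begin{conjecture}[``Large quasi-kernel conjecture'']\label{conj:large}
A digraph on $n$ vertices has a quasi-kernel absorbing at least $n/2$ vertices.
\end{conjecture}

No ratio smaller than $1$ is known in Conjecture~\ref{conj:small}. After work of Rutschmann~\cite{Rutschmann} and Spiro~\cite{Spiro2}, the best general bounds are those of Wang and Chen~\cite{WC}: size $n-\Omega(n^{4/5})$ for the first conjecture, and $\Omega(n^{3/4})$ absorbed vertices for the second. Constant ratios are known under strong structural assumptions. Among them are a bounded chromatic or dichromatic number~\cite{ALP,KLS} and the exclusion of certain small stars~\cite{AGGYZ}. For split digraphs, Langlois, Meunier, Rizzi, Vialette, and Zhou~\cite{LMRVZ} obtained the ratio $2/3$, and Nguyen, Scott, and Seymour~\cite{NSS} lowered it to $1/2$. The ratio $1/2$ also holds for oriented graphs made of a tournament and an acyclic part~\cite{AGLM}.

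In a split graph, every induced bipartite subgraph is a forest. We show that a much weaker form of this property already brings both conjectures within a polylogarithmic factor. For a positive integer $\beta$, call a digraph \emph{$\beta$-bisparse} if every induced bipartite subgraph of its underlying undirected graph has average degree at most $\beta$. The condition does not involve the directions of the arcs, and it allows cliques of any size.

Throughout the paper, $D$ has $n\geq 2$ vertices and $L\coloneqq\lceil\log_2 n\rceil$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a $\beta$-bisparse digraph. There are at most $2^{11}\beta L^3$ quasi-kernels of $D$ that together absorb every vertex. If $D$ is moreover sink-free, then it has a quasi-kernel of size at most
\[
n-\frac{n}{2^{11}\beta L^3}\, .
\]
\end{theorem}

The theorem is proved in Section~\ref{sec:small}. It improves on the bound $n-\Omega(n^{4/5})$ whenever $\beta=o(n^{1/5}/\log^3 n)$. Many classes with unbounded dichromatic number have constant $\beta$, and we list some of them in Section~\ref{subsec:classes}.

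The same method gives a result with no assumption on the digraph. By the minimax theorem, the weighted version of Conjecture~\ref{conj:large} asks for a random quasi-kernel that meets each closed outneighborhood with probability at least $1/2$. In Section~\ref{sec:mult}, we prove the corresponding first-moment statement, up to a polylogarithmic factor.

\begin{theorem}\label{thm:mult}
Every digraph $D$ has a random quasi-kernel $Q$ such that $\E\bigl(|Q\cap N^+[v]|\bigr)\geq 1/(64L^3)$ for every vertex $v$. In particular, some quasi-kernel $Q$ satisfies
\[
\sum_{q\in Q}|N^-[q]|\geq\frac{n}{64L^3}\, .
\]
\end{theorem}

Our last result (Section~\ref{sec:transitive}) concerns a class in which $\beta$ can be linear in $n$, and which contains all Cayley digraphs.

\begin{theorem}\label{thm:transitive}
Every vertex-transitive digraph $D$ has a quasi-kernel absorbing at least $n/(2^{19}L^2)$ vertices.
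\end{theorem}

These results fall short of the two conjectures. They give no constant ratio, and they do not improve the exponents of Wang and Chen for arbitrary digraphs. We have not tried to optimize the constants.

\subsection*{Notation and terminology}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. A \emph{biorientation} of an undirected graph is any digraph that has it as underlying graph. The closed outneighborhood and inneighborhood of a vertex $v$ are denoted by $N^+[v]$ and $N^-[v]$, and $N^-(S)\coloneqq N^-[S]\setminus S$. A subscript indicates the digraph when needed. For a function $f$ on the vertices, $f(S)\coloneqq\sum_{v\in S}f(v)$. Logarithms are in base $2$, and $H(\pi)\coloneqq-\sum_v\pi(v)\log\pi(v)$ is the entropy of a probability distribution $\pi$. The empty set is the quasi-kernel of the digraph with no vertices.

\section{Small quasi-kernels}\label{sec:small}

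We delete the vertices absorbed by a quasi-kernel, and repeat until nothing is left. Progress is measured by a probability distribution built from the largest quasi-kernels of the current digraph. We first bound the total progress of any such process. We then show that a digraph in which no step makes much progress has a dense induced bipartite subgraph.

\subsection{Deletion sequences}

A \emph{deletion sequence} of $D$ is a sequence of digraphs $G_0=D,G_1,\ldots,G_t$ such that $G_t$ has no vertices and $G_{i+1}=G_i-N^-_{G_i}[I_i]$ for a nonempty independent set $I_i$ of $G_i$. Such sequences underlie the general bounds in~\cite{Rutschmann,Spiro2,WC}. Their use rests on the argument of Chv\'atal and Lov\'asz, which we recall.

\begin{lemma}\label{lem:CL}
Let $I$ be an independent set of a digraph $G$. Every quasi-kernel of $G-N^-[I]$ is contained in a quasi-kernel of $G$ that absorbs $I$.
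\end{lemma}

\begin{proof}
Let $R$ be a quasi-kernel of $G-N^-[I]$ and let $Q\coloneqq R\cup(I\setminus N^-(R))$. No arc goes from $R$ to $I$, so $Q$ is independent. It absorbs $I$, and hence every vertex of $N^-[I]$ reaches it in at most two steps.
\end{proof}

Thus every independent set is absorbed by some quasi-kernel. Moreover, in a deletion sequence, each quasi-kernel of $G_{i+1}$ is contained in a quasi-kernel of $G_i$, and so in a quasi-kernel of $D$.

Let $G$ be a digraph with at least one vertex. Its \emph{scale} $s(G)$ is the largest power of two that does not exceed the maximum size of a quasi-kernel of $G$. All quasi-kernels of $G$ thus have fewer than $2s(G)$ vertices. A \emph{piece} of $G$ is a set of exactly $s(G)$ vertices contained in a quasi-kernel of $G$. Let $\mathcal P(G)$ be the convex hull of the uniform distributions on the pieces, and let $\pi_G$ be the element of $\mathcal P(G)$ with maximum entropy. By construction, there is a random piece $T$ such that
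\begin{equation}\label{eq:piece}
\P(v\in T)=s(G)\,\pi_G(v)\qquad\text{for every }v\in V(G)\, .
\end{equation}

\begin{lemma}\label{lem:entropy}
Every deletion sequence of $D$ satisfies
\[
\sum_{i=0}^{t-1}\pi_{G_i}\bigl(N^-_{G_i}[I_i]\bigr)\leq 4L^2\, .
\]
\end{lemma}

\begin{proof}
Denote by $m_i$ the $i$th term of the sum. By Lemma~\ref{lem:CL}, the scales $s(G_0),\ldots,s(G_{t-1})$ are nonincreasing. They are powers of two between $1$ and $n$, so the indices split into at most $L+1$ intervals of constant scale.

Suppose that $i$ and $i+1$ lie in the same interval, and write $\pi\coloneqq\pi_{G_i}$ and $\pi'\coloneqq\pi_{G_{i+1}}$. Every piece of $G_{i+1}$ is a piece of $G_i$, so $\pi'\in\mathcal P(G_i)$. The function $\lambda\mapsto H((1-\lambda)\pi+\lambda\pi')$ on $[0,1]$ therefore attains its maximum at $0$, and its right derivative there is nonpositive. It follows that the support $S$ of $\pi'$ is contained in that of $\pi$ (otherwise the derivative is $+\infty$) and that
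\[
H(\pi)\geq-\sum_{v\in S}\pi'(v)\log\pi(v)\, .
\]
This is a case of Csisz\'ar's inequality for entropy projections~\cite{Csiszar}. The set $S$ avoids $N^-_{G_i}[I_i]$, so Jensen's inequality gives
\[
H(\pi)-H(\pi')\geq-\sum_{v\in S}\pi'(v)\log\frac{\pi(v)}{\pi'(v)}\geq-\log\pi(S)\geq-\log(1-m_i)\geq m_i\, .
\]

All entropies lie between $0$ and $L$. In each interval, the terms other than the last one thus add up to at most $L$, and the last one is at most $1$. The total is at most $(L+1)^2\leq 4L^2$.
\end{proof}

\subsection{Sparse distributions}

The \emph{density} of a probability distribution $\pi$ on the vertices of a digraph is
\[
\delta(\pi)\coloneqq\sum_v\pi(v)\,\pi(N^-[v])\, .
\]
The next lemma is a weighted variant of a counting argument of Wang and Chen~\cite[Lemma 3.2]{WC}.

\begin{lemma}\label{lem:sparse}
Let $G$ be a digraph of scale $s$ with at most $n$ vertices, and let $\pi$ be a probability distribution on $V(G)$. If $\delta(\pi)\leq 1/(8sL)$, then $G$ has a quasi-kernel $Q$ with $\pi(N^-[Q])\geq 1/16$.
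\end{lemma}

\begin{proof}
Let $h\coloneqq 2sL$ and draw $v_1,\ldots,v_h$ independently from $\pi$. An index $i$ is \emph{bad} if $v_i\in N^-[v_j]$ for some $j\neq i$. This has probability at most $h\delta(\pi)\leq 1/4$. By Markov's inequality, with probability at least $1/2$ there are at most $h/2$ bad indices. The vertices with the other indices form an independent set, and some quasi-kernel absorbs this set. Hence, with probability at least $1/2$, there is a quasi-kernel that absorbs $v_i$ for at least $h/2$ indices $i$.

Suppose that $\pi(N^-[Q])<1/16$ for every quasi-kernel $Q$. A fixed quasi-kernel then absorbs $v_i$ for at least $h/2$ indices with probability less than $2^h16^{-h/2}=2^{-h}\leq n^{-2s}$. Quasi-kernels are nonempty and have at most $2s-1$ vertices, so there are at most $n^{2s-1}$ of them. The union bound gives a probability less than $1/n\leq 1/2$, a contradiction.
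\end{proof}

\subsection{An almost linear bound for bisparse digraphs}

The following lemma is the main step. The idea is that, if a random piece absorbs little of $\pi_G$, then the union of many independent random pieces is nearly an independent set. Lemma~\ref{lem:sparse} forces many arcs from this union to one more random piece, and few vertices can be the tails of these arcs.

\begin{lemma}\label{lem:bisparse}
Let $G$ be a $\beta$-bisparse digraph with at least one and at most $n$ vertices. Then $G$ has a quasi-kernel $Q$ with $\pi_G(N^-[Q])\geq 1/(512\beta L)$.
\end{lemma}

\begin{proof}
Write $s\coloneqq s(G)$, $\pi\coloneqq\pi_G$, and $\varepsilon\coloneqq 1/(512\beta L)$. Suppose that $\pi(N^-[Q])<\varepsilon$ for every quasi-kernel $Q$. Let $T$ be a random piece satisfying~\eqref{eq:piece}, and set
\[
p(u)\coloneqq\P(u\in T)=s\pi(u)\qquad\text{and}\qquad a(u)\coloneqq\P(u\in N^-[T])\, .
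\]
We have $p(u)\leq a(u)$. Since every piece lies in a quasi-kernel, we also have
\begin{equation}\label{eq:rare}
\sum_u\pi(u)a(u)=\E\bigl(\pi(N^-[T])\bigr)<\varepsilon\, .
\end{equation}
The set $R\coloneqq\{u\colon a(u)\leq 2\varepsilon\}$ thus satisfies $\pi(R)\geq 1/2$.

Let $\pi'$ be the distribution $\pi$ conditioned on $R$. Every quasi-kernel $Q$ satisfies $\pi'(N^-[Q])<2\varepsilon<1/16$, so Lemma~\ref{lem:sparse} implies that $\delta(\pi')>1/(8sL)$. Therefore
\[
\sum_{v\in R}\ \sum_{u\in R\cap N^-[v]}p(u)p(v)=s^2\pi(R)^2\delta(\pi')>\frac{s}{32L}\, .
\]
The terms with $u=v$ contribute at most $2\varepsilon s\leq s/(64L)$. We get
\begin{equation}\label{eq:arcs}
\sum_{(u,v)\in A(G)\colon u\in R}p(u)p(v)>\frac{s}{64L}\, .
\end{equation}

Let $k\coloneqq 64\beta L=1/(8\varepsilon)$, and let $T_0,T_1,\ldots,T_k$ be independent copies of $T$. Define
\[
U\coloneqq\bigcup_{i=1}^k\Bigl(T_i\setminus\bigcup_{j\in\{1,\ldots,k\}\setminus\{i\}}N^-[T_j]\Bigr)\, .
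\]
The set $U$ is independent. Indeed, a vertex in the $i$th term of the union has no outneighbor in the independent set $T_i$, and by definition it has none in the other sets $T_j$ with $j\geq 1$. The $k$ terms are pairwise disjoint, so
\[
\P(u\in U)=k\,p(u)\,(1-a(u))^{k-1}\, .
\]
This is at most $kp(u)$ for every $u$, and at least $kp(u)(1-2\varepsilon k)=\frac34kp(u)$ for $u\in R$.

Let $U'\coloneqq U\cap N^-(T_0)$. The sets $U'$ and $T_0$ are disjoint and independent, so they induce a bipartite subgraph $F$ of the underlying graph of $G$. Every arc from $U$ to $T_0$ has its tail in $U'$, and distinct such arcs give distinct edges of $F$. The random sets $U$ and $T_0$ are independent of each other. Hence~\eqref{eq:arcs} gives
\[
\E\bigl(|E(F)|\bigr)\geq\sum_{(u,v)\in A(G)}\P(u\in U)\,p(v)>\frac34k\cdot\frac{s}{64L}=\frac34\beta s\, ,
\]
while~\eqref{eq:rare} gives
\[
\E\bigl(|V(F)|\bigr)\leq s+\sum_u kp(u)a(u)<s+ks\varepsilon=\frac98s\, .
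\]
Since $G$ is $\beta$-bisparse, the inequality $|E(F)|\leq\frac\beta2|V(F)|$ always holds. Taking expectations, we get $\frac34\beta s<\frac9{16}\beta s$, a contradiction.
\end{proof}

To pass from large to small quasi-kernels, we use the transfer theorem of Ai, Gutin, Liu, and Meng. We state it with the arcs reversed, to match our convention.

\begin{theorem}[\cite{AGLM}]\label{thm:transfer}
Let $0<\theta\leq 1/2$ and let $D$ be a sink-free digraph. Suppose that for every $w\colon V(D)\to\mathbb Z_{\geq 0}$ there is a quasi-kernel $Q$ with $w(N^-[Q])\geq\theta\,w(V(D))$. Then $D$ has a quasi-kernel of size at most $(1-\theta)|V(D)|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Induced subdigraphs of $D$ are $\beta$-bisparse. We can thus build a deletion sequence in which each $I_i$ is a quasi-kernel of $G_i$ given by Lemma~\ref{lem:bisparse}. By Lemma~\ref{lem:entropy}, its length satisfies
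\[
t\leq 512\beta L\cdot 4L^2=2^{11}\beta L^3\, .
\]
Each $I_i$ is contained in a quasi-kernel $Q_i$ of $D$. Every vertex is deleted at some step, so it is absorbed by some $Q_i$. This proves the first assertion.

For every nonnegative weight function $w$, one of the $Q_i$ then satisfies $w(N^-[Q_i])\geq w(V(D))/t$. Theorem~\ref{thm:transfer} with $\theta=1/(2^{11}\beta L^3)$ gives the second assertion.
\end{proof}

\subsection{Bisparse classes}\label{subsec:classes}

The first class below contains the split digraphs, already for $k=1$.

\begin{corollary}\label{cor:classes}
Fix a positive integer $k$ and a graph $J$. Suppose that $D$ satisfies one of the following conditions.
\begin{enumerate}
\item Its vertices can be partitioned into an independent set and a set $K$ with independence number at most $k$.
\item No vertex has $k+1$ pairwise nonadjacent outneighbors.
\item Its underlying graph has no induced even cycle.
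\item Its underlying graph is an intersection graph of closed disks in the plane.
\item Its underlying graph has no induced $K_{k,k}$ and no induced subdivision of $J$.
\end{enumerate}
Then $D$ has a quasi-kernel absorbing $\Omega(n/\log^3 n)$ vertices. If $D$ is sink-free, it has a quasi-kernel of size $n-\Omega(n/\log^3 n)$. The constants depend only on $k$ and $J$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to bound the average degree of an induced bipartite subgraph $F$. Note that neighborhoods in $F$ are independent sets.

In case (1), every edge has an end in $K$, and every vertex has at most $k$ neighbors in $K\cap V(F)$. In case (2), every vertex of $F$ has at most $k$ outneighbors in $V(F)$. In both cases $|E(F)|\leq k|V(F)|$. In case (3), the graph $F$ is a forest. In case (4), a disk meets at most five pairwise disjoint disks that are at least as large as itself, so $|E(F)|\leq 5|V(F)|$.

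For case (5), we use a theorem of K\"uhn and Osthus~\cite{KO}: for all $J$ and $k$, every graph of sufficiently large average degree contains $K_{k,k}$ as a subgraph or contains an induced subdivision of $J$. It bounds the average degree of $F$, because a copy of $K_{k,k}$ in a bipartite graph is induced.
\end{proof}

\section{Arbitrary digraphs}\label{sec:mult}

In this section, we prove Theorem~\ref{thm:mult}. We use a deletion sequence again, but we delete the closed inneighborhood of a single vertex whenever Lemma~\ref{lem:sparse} does not apply.

\begin{lemma}\label{lem:cost}
Let $c$ be a nonnegative function on $V(D)$, and let $\mu$ be the maximum of $c(Q)$ over the quasi-kernels $Q$ of $D$. Then some set $Y$ with $c(Y)\leq 64L^3\mu$ absorbs every vertex of $D$.
\end{lemma}

\begin{proof}
We build a deletion sequence such that
\begin{equation}\label{eq:cost}
c(I_i)\leq 16L\mu\cdot\pi_{G_i}\bigl(N^-_{G_i}[I_i]\bigr)\qquad\text{for every }i\, .
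\end{equation}
Suppose that $G\coloneqq G_i$ has been built and has at least one vertex. Write $s\coloneqq s(G)$ and $\pi\coloneqq\pi_G$. By Lemma~\ref{lem:CL}, every quasi-kernel $Q$ of $G$ satisfies $c(Q)\leq\mu$.

If $\delta(\pi)\leq 1/(8sL)$, then the quasi-kernel given by Lemma~\ref{lem:sparse} satisfies~\eqref{eq:cost}, and we take it as $I_i$. Otherwise, let $T$ be a random piece as in~\eqref{eq:piece}. Then
\[
\sum_v\pi(v)c(v)=\frac{\E(c(T))}{s}\leq\frac\mu s\leq 8L\mu\,\delta(\pi)=\sum_v\pi(v)\cdot 8L\mu\,\pi(N^-_G[v])\, .
\]
Some vertex $v$ of $G$ thus satisfies $c(v)\leq 8L\mu\,\pi(N^-_G[v])$, and we take $I_i\coloneqq\{v\}$.

The union $Y$ of the sets $I_i$ absorbs every vertex. By~\eqref{eq:cost} and Lemma~\ref{lem:entropy}, it satisfies $c(Y)\leq 16L\mu\cdot 4L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $w$ be a probability distribution on $V(D)$, and set $c(v)\coloneqq w(N^-_D[v])$. Any set $Y$ absorbing all vertices satisfies $c(Y)\geq 1$. By Lemma~\ref{lem:cost}, there is a quasi-kernel $Q$ such that
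\[
\sum_{v}w(v)\,|Q\cap N^+[v]|=c(Q)\geq\frac1{64L^3}\, .
\]
This holds for every $w$, so the minimax theorem provides the required random quasi-kernel. The second assertion is the case where $w$ is uniform.
\end{proof}

\section{Vertex-transitive digraphs}\label{sec:transitive}

The proof of Theorem~\ref{thm:transitive} depends on the size of the second neighborhoods. If they are large, a random independent set is already a quasi-kernel. If they are small, a greedy selection in the spirit of Ruzsa's covering lemma removes the multiplicities. We use Chernoff's bound in the following form: if $X$ is a sum of independent random variables with values in $[0,1]$ and $\E(X)\leq M$, then $\P(X\geq 2M)\leq e^{-M/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Let $B(u)$ be the set of vertices that $u$ reaches in at most two steps. By transitivity and double counting, all sets $N^+[u]$ and $N^-[u]$ have the same size $d$. Similarly, all sets $B(u)$ have the same size $b$, and each vertex lies in exactly $b$ of them. Let $N[u]\coloneqq N^+[u]\cup N^-[u]$. We may assume that $d\leq n/8$, since otherwise any quasi-kernel will do.

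Let $h\coloneqq\lfloor n/(8d)\rfloor\geq n/(16d)$, and draw $v_1,\ldots,v_h$ independently and uniformly from $V(D)$. An index $i$ is \emph{kept} if $v_i\notin N[v_j]$ for all $j<i$. The vertices with kept indices are distinct and form an independent set $I$.

\smallskip

\emph{The case $b\geq 128Ld$.} Fix a vertex $u$, and let $F_i\coloneqq B(u)\setminus\bigcup_{j<i}N[v_j]$. The variables $|B(u)\cap N[v_j]|/(2d)$ are independent, lie in $[0,1]$, and have expectation at most $b/n$. By Chernoff's bound with $M=b/(8d)$, the probability that $|F_i|<b/2$ for some $i$ is at most $e^{-b/(24d)}$. The probability that $|F_i|\geq b/2$ and $v_i\notin F_i$ for all $i$ is at most $(1-b/(2n))^h\leq e^{-b/(32d)}$. If neither event occurs, then some $v_i$ lies in $F_i$, and $I$ meets $B(u)$. Hence $I$ fails to be a quasi-kernel with probability at most $2ne^{-4L}\leq 2n^{-3}$.

Some $v_i$ lies in $N^+[u]$ with probability at least $1-e^{-1/16}\geq 1/17$. Condition on the first such index $i$ and on $v_i$. The earlier vertices are then uniform on $V(D)\setminus N^+[u]$, so $i$ fails to be kept with probability at most $2dh/(n-d)\leq 2/7$. Thus $I$ absorbs $u$ with probability at least $\frac57\cdot\frac1{17}>\frac1{24}$. Some outcome $I$ is therefore a quasi-kernel absorbing at least $n/24-2n^{-2}$ vertices. This is at least $n/25$, because $n\geq b\geq 128$.

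\smallskip

\emph{The case $b<128Ld$.} Each index fails to be kept with probability at most $2dh/n\leq 1/4$, so $|I|\geq h/2$ with probability at least $1/2$. For a fixed vertex $z$, the number of indices $i$ with $z\in B(v_i)$ has expectation $hb/n\leq 16L$. It is thus at least $32L$ with probability at most $e^{-16L/3}\leq n^{-5}$. We can therefore fix an outcome such that $|I|\geq n/(32d)$ and each vertex lies in at most $32L$ of the sets $B(y)$ with $y\in I$. By Lemma~\ref{lem:CL}, some quasi-kernel $Q$ absorbs $I$.

Go through the vertices of $Q$ in any order. Select $q$ if at least $d/2$ vertices of $N^+[q]$ lie outside the closed outneighborhoods of the vertices selected before. Let $Q'$ be the set of selected vertices, and let $Z\coloneqq\bigcup_{q\in Q'}N^+[q]$. Then $|N^+[q]\cap Z|\geq d/2$ for every $q\in Q$. For each $y\in I$, there is a vertex $q\in Q\cap N^+[y]$, and $N^+[q]\subseteq B(y)$. Hence
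\[
\frac d2\,|I|\leq\sum_{y\in I}|B(y)\cap Z|\leq 32L\,|Z|\leq 32Ld\,|Q'|\, ,
\]
which gives $d\,|Q'|\geq n/(2^{11}L)$.

Now let $u$ be any vertex. By the selection rule, the vertices of $Q'\cap N^+[u]$ provide pairwise disjoint subsets of $B(u)$, each of size at least $d/2$. So $|Q'\cap N^+[u]|\leq 2b/d\leq 2^8L$. We conclude that
\[
|N^-[Q]|\geq|N^-[Q']|\geq\frac{d\,|Q'|}{2^8L}\geq\frac n{2^{19}L^2}\, .\qedhere
\]
\end{proof}

\end{document}
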